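\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\CL}{\mathcal L}
\newcommand{\CD}{\mathcal D}
\newcommand{\CH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\CR}{\mathcal R}
\newcommand{\BS}{\mathbb S}
\newcommand{\FP}{\mathbf P}
\newcommand{\Fb}{\mathbf b}
\newcommand{\ri}{\mathrm i}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\vs}{\varsigma}
\newcommand{\eps}{\epsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ddt}{\frac{d}{dt}}

\begin{document}

\title[The non-cutoff VPB system with polynomial tails]{The non-cutoff Vlasov-Poisson-Boltzmann system in the whole space with polynomial tails}
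\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-species Vlasov-Poisson-Boltzmann system in $\R^3$ for all non-cutoff kernels with $\ga>-3$ and $0<s<1$. A perturbation of the Maxwellian which is small in $H^4$ and in one polynomially weighted $L^2$ space, and has small field energy, gives rise to a unique global solution. No Gaussian tail, neutrality or spatial $L^1$ condition is needed. The electric field decays at an arbitrarily high algebraic rate if enough moments are finite. For integrable data we obtain the optimal decay rates of derivatives of every order, with matching lower bounds. In particular, the high-order energy decays like $t^{-5/2}$. The proof combines a weighted estimate containing no derivatives with a hypoelliptic estimate whose energy contains no weights.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

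\section{Introduction}

\subsection{Problem}
The densities $F_\pm(t,x,v)\ge0$ of two species of charged particles, with $x,v\in\R^3$, obey
\begin{equation}\label{VPB}
\begin{gathered}
\pa_tF_\pm+v\cdot\na_xF_\pm\pm E\cdot\na_vF_\pm=Q(F_++F_-,F_\pm),\\
E=-\na_x\phi,\qquad -\Delta_x\phi=\int(F_+-F_-)\,dv,\qquad F_\pm|_{t=0}=F_{\pm,0}.
\end{gathered}
\end{equation}
The collision operator is
\[
Q(F,G)(v)=\int_{\R^3}\int_{\mathbf S^2}B\,[F(u')G(v')-F(u)G(v)]\,d\si du,
\]
where $v'=\frac{v+u}2+\frac{|v-u|}2\si$ and $u'=u+v-v'$. With $\cos\theta=\si\cdot\frac{v-u}{|v-u|}$, the kernel is supported in $0<\theta\le\pi/2$, where it satisfies
\begin{equation}\label{kernel}
B=|v-u|^\ga b(\cos\theta),\qquad \beta(\theta):=2\pi\sin\theta\,b(\cos\theta)\sim\theta^{-1-2s}.
\end{equation}
We allow every $\ga>-3$ and $0<s<1$. Our subject is the stability of the Maxwellian $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$.

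For hard spheres in a periodic box this problem was solved by Guo \cite{Guo1}. Duan and Liu \cite{DL} treated \eqref{VPB}--\eqref{kernel} for $-3<\ga<-2s$ and $s\ge1/2$. They built on the non-cutoff theory of Gressman and Strain \cite{GS}, see also \cite{AMUXY}, and on Guo's work on the Vlasov-Poisson-Landau system \cite{Guo2}. Their data are neutral, and $\mu^{-1/2}(F_{\pm,0}-\mu)$ is small in weighted $H^8$ and $L^2_vL^1_x$ spaces. They prove that a high-order energy decays like $t^{-3/2-p}$ with $p<1$, and they ask about $p=1$. Weak angular singularities were studied by Deng \cite{De}, and Xu, Zhou and Li \cite{XZL} covered all $\ga>-3$, $0<s<1$, uniformly in the Knudsen number. The data in \cite{XZL} are also small in $\dot H^{-\varrho}_x$ with $1<\varrho<3/2$, and for soft potentials the high-order rate is $t^{-\varrho-p}$, again with $p<1$. For the weakly collisional regime see \cite{LLXZ}. For hard spheres, the fast decay of the field and sharp rates are due to Wang \cite{W} and to Li, Yang and Zhong \cite{LYZ}.

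The results of \cite{DL,De,XZL} require Gaussian decay in $v$. Without a field, perturbations with polynomial tails were treated on the torus in \cite{GMM,AMSY,CHJ} and in the whole space in \cite{CG,DLL}; see also \cite{HST} for rough data. With a field, the closest work is that of Cao, Deng and Li \cite{CDL}. They prove stability with polynomial tails on a torus or a union of cubes, assuming $s\ge1/2$ and $-1-2s<\ga\le1$, and they state the whole-space problem as open. Here we solve that problem for all kernels \eqref{kernel}, and we reach the endpoint rate $p=1$.

\subsection{Reformulation}
Following \cite{W}, we use the sum and the difference of the two densities. Put
\[
M=\tfrac12(F_++F_-)=\mu+m,\qquad d=\tfrac12(F_+-F_-),\qquad f=[m,d].
\]
Let $J[g_1,g_2]=[g_2,g_1]$, and let $Q(M,\cdot)$ act on pairs componentwise. Then \eqref{VPB} becomes
\begin{equation}\label{feq}
\pa_tf+v\cdot\na_xf+E\cdot\na_vJf=2Q(M,f)+[2Q(m,\mu),\,E\cdot v\mu].
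\end{equation}
With $\rho=\int d\,dv$ and $j=\int vd\,dv$, the field satisfies
\begin{equation}\label{field}
E=2\na_x\Delta_x^{-1}\rho,\qquad \pa_tE=-2\na_x\Delta_x^{-1}\na_x\cdot j.
\end{equation}
In components, \eqref{feq} reads
\begin{align}
\pa_tm+v\cdot\na_xm&=\CL_1m+n_1,& n_1&=2Q(m,m)-E\cdot\na_vd,\label{meq}\\
\pa_td+v\cdot\na_xd-E\cdot v\mu&=\CL_2d+n_2,& n_2&=2Q(m,d)-E\cdot\na_vm,\label{deq}
\end{align}
where $\CL_1m=2Q(\mu,m)+2Q(m,\mu)$ and $\CL_2d=2Q(\mu,d)$.

\subsection{Basic properties of $\CL_1$ and $\CL_2$}
Define $P_2d=\rho\mu$ and
\[
P_1m=\Big(a+\Fb\cdot v+\vartheta\frac{|v|^2-3}2\Big)\mu,\qquad (a,\Fb,\vartheta)=\int\Big(1,v,\frac{|v|^2-3}3\Big)m\,dv.
\]
The conservation laws give $\CL_iP_i=P_i\CL_i=0$, $P_1Q(m,m)=0$ and $P_2n_2=0$. We write $\FP f=[P_1m,P_2d]$, $m^\perp=m-P_1m$ and $d^\perp=d-P_2d$. The operators $L_i=-\mu^{-1/2}\CL_i\mu^{1/2}$ are symmetric and nonnegative in $L^2_v$, and $\Pi_i=\mu^{-1/2}P_i\mu^{1/2}$ are orthogonal projections.

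\subsection{Notations}
Let $\br v=(1+|v|^2)^{1/2}$. Single bars denote norms in $v$:
\[
|g|_k=|\br v^kg|_{L^2},\qquad |g|_{\infty,k}=|\br v^kg|_{L^\infty},\qquad |g|_{H^a_k}=|\br v^kg|_{H^a}.
\]
The inner product of $L^2_k=H^0_k$ is $\br{g,h}_k$. Double bars, as in $\|g\|_k$ and $\|g\|_{H^a_k}$, denote the same norms on $\R^6_{x,v}$, with derivatives in both variables. We write $\|E\|$ for the norm in $L^2_x$. Further,
\[
Z_1=L^2_vL^1_x,\qquad \mathscr S=\bigcap_KH^K_K(\R^6),\qquad \|g\|_{\wedge,k}=\sup_\xi|\hat g(\xi)|_k\le\|\br v^kg\|_{Z_1},
\]
where $\hat g=\int e^{-\ri x\cdot\xi}g\,dx$. The letters $C$ and $\la$ stand for large and small positive constants. They may depend on $B$ and on the indices of the norms, as may the constants in $\lesssim$ and $\sim$. We often use the standard inequality
\begin{equation}\label{interp}
\|g\|_{H^{(1-\alpha)a+\alpha a'}_{(1-\alpha)k+\alpha k'}}\lesssim\|g\|_{H^a_k}^{1-\alpha}\|g\|_{H^{a'}_{k'}}^{\alpha},\qquad 0\le\alpha\le1,
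\end{equation}
and the bound $\|E\|_{H^K}\lesssim\|E\|+\|d\|_{H^{K-1}_2}$, which follows from \eqref{field}. Finally, $\si_i=\frac34+\frac i2$.

\subsection{Main results}

\begin{Theorem}\label{main}
Let $\ga>-3$ and $0<s<1$. There are $\ell_0$ and $\eps_*>0$, depending only on $B$, such that the following holds whenever $F_{\pm,0}\ge0$ and
\begin{equation}\label{small}
\eps_0:=\|f_0\|_{H^4}+\|f_0\|_{\ell_0}+\|E_0\|\le\eps_*.
\end{equation}

\noindent{\rm(i)} Problem \eqref{VPB} has a global solution, unique in the class $f\in L^\infty_{\rm loc}([0,\infty);H^4\cap L^2_{\ell_0})$. It satisfies $F_\pm\ge0$ and, for all $t\ge0$ and $\ell\ge\ell_0$,
\begin{equation}\label{c1}
\|f(t)\|_{H^4}+\|E(t)\|\le C\eps_0,\qquad \|f(t)\|_\ell\le C_\ell(\eps_0+\|f_0\|_\ell).
\end{equation}

\noindent For every integer $N\ge1$ there is $\ell_N$ such that, if $\|f_0\|_{\ell_N}<\infty$, the next three statements hold with constants depending on $N$ and the data.

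\smallskip
\noindent{\rm(ii)} For $t\ge1$,
\begin{equation}\label{c2}
\|f(t)\|_{H^N_N}\le C,\qquad \|(F_+-F_-)(t)\|_{H^N_N}+\|E(t)\|_{H^N}\le Ct^{-N}.
\end{equation}
If $\ga\ge0$, then $t^{-N}$ can be replaced by $e^{-\la t}$.

\smallskip
\noindent{\rm(iii)} If also $\br v^{\ell_N}m_0\in Z_1$, then for $0\le i\le N$ and $t\ge1$,
\begin{equation}\label{c3}
\|\na_x^if(t)\|_{H^N_N}\le Ct^{-\frac34-\frac i2},\qquad \|\na_x^i(f-\FP f)(t)\|_{H^N_N}\le Ct^{-\frac54-\frac i2}.
\end{equation}

\noindent{\rm(iv)} In the setting of {\rm(iii)}, suppose that
\[
\mathbf U:=\iint(1,v,|v|^2)\,m_0\,dxdv+\big(0,0,\tfrac12\|E_0\|^2\big)\ne0.
\]
Then $\|\na_x^i\FP f(t)\|_0\ge\la t^{-\frac34-\frac i2}$ for $0\le i\le N$ and all large $t$.
\end{Theorem}

The only smallness assumption is \eqref{small}. The higher moments and the $Z_1$ norm may be large. Neutrality is not needed, since $\rho_0\in L^{6/5}$ already gives $E_0\in L^2$. Under (iii), the high-order energy
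\[
\mathcal E^h(t)=\|E\|_{H^N}^2+\|\na_x\FP f\|^2_{H^N_N}+\|f-\FP f\|^2_{H^N_N}
\]
is $O(t^{-5/2})$, and by (iv) this rate is exact when $\mathbf U\neq0$. Sufficiently small data in the class of \cite{DL} satisfy the hypotheses of (i)--(iii) for every $N$, so these rates apply to the solutions constructed there.

Our estimates concern $F_\pm-\mu$ with polynomial weights, as they must for such data. We do not prove that a Gaussian weight propagates, so we do not assert the rate $t^{-5/2}$ in the Gaussian norm of \cite{DL}. Nor do we claim that $H^4$ or $\ell_0$ is optimal. In the setting of \cite{CDL}, and for hard potentials in \cite{XZL}, two derivatives suffice.

The proof has three main points. First, when the velocity of the collision partner is frozen, the collision operator commutes with rotations and dilations and can be diagonalized. This yields trilinear bounds for all $\ga>-3$ in exactly the norm that the collisions dissipate.

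Second, the whole long-time analysis is done in weighted $L^2$ spaces without derivatives. We use a splitting in the spirit of Caflisch \cite{Ca} and \cite{GMM,CG}, corrected at low frequencies so that no $L^1$ assumption is needed. Since \eqref{deq} is linear in $(d,E)$, the field is integrable in time whether or not $m$ decays.

Third, derivatives are estimated without weights. Hypoellipticity, in the spirit of \cite{Bo}, gains a fraction of a derivative in both $x$ and $v$. By interpolation with the weighted $L^2$ bound, this gain absorbs every commutator. At top order the force is treated as a transport term, so no condition $s\ge1/2$ arises.

Sections \ref{s2} and \ref{s3} contain the collision estimates. Section \ref{s4} treats the linearized system, and Section \ref{s5} the hypoelliptic estimate. The a priori bounds are derived in Section \ref{s6}. Theorem \ref{main} is proved in Sections \ref{s7} and \ref{s8}.

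\section{Preliminaries}\label{s2}

We write $g'=g(v')$, $c=\cos\frac\theta2$ and $\vs=\sin\frac\theta2$. An integral of $B$ with no measure shown is taken in $d\si\,du\,dv$, the azimuthal integration being done first. Estimates are proved for smooth functions and extended by density.

We use the following results of \cite[Section 2 and Theorem 8.1]{GS}, valid for all $\ga>-3$ and $0<s<1$; see also \cite{AMUXY}. There is a Hilbert norm $|\cdot|_{N^s_\ga}$ such that
\begin{equation}\label{GSest}
\begin{gathered}
|h|_{H^s_{\ga/2}}\lesssim|h|_{N^s_\ga}\lesssim|h|_{H^s_{\ga/2+s}},\\
\br{L_1h,h}_0\sim|h-\Pi_1h|^2_{N^s_\ga},\qquad \br{L_2h,h}_0\lesssim|h|^2_{N^s_\ga}.
\end{gathered}
\end{equation}

\begin{Lemma}\label{L2}
One has $\br{L_2h,h}_0\gtrsim|h-\Pi_2h|^2_{N^s_\ga}$.
\end{Lemma}

\begin{proof}
We may assume $\Pi_2h=0$. For $\psi=\mu^{-1/2}h$,
\begin{align*}
\br{L_1h,h}_0&=\frac12\int B\mu(u)\mu(v)|\psi(v')+\psi(u')-\psi(v)-\psi(u)|^2\\
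&\le2\int B\mu(u)\mu(v)|\psi'-\psi|^2=2\br{L_2h,h}_0.
\end{align*}
Hence $|h-\Pi_1h|^2_{N^s_\ga}\lesssim\br{L_2h,h}_0$. The last bound in \eqref{GSest} then gives $\br{L_2\Pi_1h,\Pi_1h}_0\lesssim\br{L_2h,h}_0$. The form of $L_2$ vanishes only for constant $\psi$, so it is positive definite on the finite-dimensional range of $\Pi_1-\Pi_2$. This controls $\Pi_1h$.
\end{proof}

We have $|v'-u|=c|v-u|$ and $|v'-v|=\vs|v-u|$. Rotation invariance and scaling give the usual changes of variables, cf.~\cite{ADVW}: for $\psi,G\ge0$,
\begin{equation}\label{cv}
\iint\psi(\theta)G'\,d\si dv=\int\frac{\psi}{c^{3}}\,d\si\int G,\qquad \iint\psi(\theta)G'\,d\si du=\int\frac{\psi}{\vs^{3}}\,d\si\int G.
\end{equation}
For $v_\tau=v+\tau(v'-v)$ with $0\le\tau\le1$, the ratio $|v_\tau-u|/|v-u|$ lies in $[c,1]$ and depends only on $\tau$ and $\theta$. The first formula holds for $G(v_\tau)$ with this ratio in place of $c$.

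Fix $k_0=6+3|\ga|$ and $k_1=k_0+2$. Since $\ga>-3$,
\begin{equation}\label{conv}
\int\br u^{-k_0}|v-u|^\ga du\sim\int\mu(u)|v-u|^\ga du\sim\br v^\ga.
\end{equation}
Our dissipation norm is defined by
\[
D^u(g)=\iint B|g'-g|^2d\si dv+\int|v-u|^\ga|g|^2dv,\qquad |g|_*^2=\int\br u^{-k_0}D^u(g)\,du.
\]
Its weighted version and the dual norm are
\[
|g|_{*,k}=|\br v^kg|_*,\qquad |S|_{-*,k}=\sup\{|\br{S,h}_k|:\ |h|_{*,k}\le1\}\lesssim|S|_{k+2}.
\]
Their $L^2_x$ norms are denoted by $\|\cdot\|_*$, $\|\cdot\|_{*,k}$ and $\|\cdot\|_{-*,k}$. Norms of this kind go back to \cite{AMUXY,GS}.

\begin{Lemma}\label{norm}
One has
\begin{gather}
|g|_*^2\sim\int\mu(u)D^u(g)\,du,\qquad |g|_{H^s_{\ga/2}}\lesssim|g|_*\lesssim|g|_{H^s_{\ga/2+s}},\label{n1}\\
D^u(g)\lesssim\br u^{k_0}|g|^2_{H^2_{k_0}}.\label{n2}
\end{gather}
\end{Lemma}

\begin{proof}
Put $G=\br v^{\ga/2}g$, $W^u=\iint b|G'-G|^2d\si dv$ and $\mathcal N^2=W^0+|G|^2_{H^s}$. We first record three facts.

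Bobylev's identity \cite{ADVW}, with $\zeta^\pm=(\zeta\pm|\zeta|\si)/2$ and $\tilde G$ the Fourier transform in $v$, reads
\[
W^u=(2\pi)^{-3}\iint b\,|\tilde G(\zeta)-e^{-\ri u\cdot\zeta^-}\tilde G(\zeta^+)|^2d\si d\zeta .
\]
Here $|\zeta^-|=\vs|\zeta|$. The integral $\int b\min(1,\theta^2r^2)d\si$ is $O(r^{2s})$, and is comparable to $r^{2s}$ for $r\ge1$. Thus $|\sqrt{W^u}-\sqrt{W^0}|\lesssim|u|^s|G|_{H^s}$. The mean of $e^{-\ri u\cdot\zeta^-}$ over $|u|\le1$ has modulus at most $1-\la\min(1,|\zeta^-|^2)$, so $|G|^2_{H^s}\lesssim\int_{|u|\le1}W^udu+|G|_0^2$. Therefore
\begin{equation}\label{fa}
W^u\lesssim\br u^2\mathcal N^2,\qquad \mathcal N^2\lesssim\int_{|u|\le1}W^udu+|G|_0^2.
\end{equation}
Next, $\br{v-u}/\br u\lesssim\br{v_\tau}\lesssim\br u\br{v-u}$, so the mean value theorem gives
\begin{equation}\label{fb}
|\br v^{\ga/2}(g'-g)-(G'-G)|\lesssim\theta\br u^{1+|\ga|}|G'|.
\end{equation}
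Finally, in Carleman's variables $u=v'+y$, $y\perp v-v'$, one has $du\,d\si=4|v-v'|^{-1}|v-u|^{-1}dy\,dv'$, see \cite{Si}. Hence
\begin{equation}\label{fc}
B\,du\,d\si\sim|v-v'|^{-3-2s}|y|^{\ga+2s+1}\mathbf 1_{|y|\ge|v-v'|}\,dy\,dv'.
\end{equation}

We claim that $|g|_*\lesssim\mathcal N$. Where $|v-u|\ge1$, use $|v-u|^\ga\lesssim\br u^{|\ga|}\br v^\ga$ together with \eqref{fb}, \eqref{cv} and \eqref{fa}. Where $|v-u|\le1$, use \eqref{fc} and $\ga+2s+1>-2$. That part is at most
\[
C\iint_{|v-v'|\le1}\br v^{-k_0}\frac{|g'-g|^2}{|v-v'|^{3+2s}}\,dvdv'\lesssim|G|^2_{H^s}.
\]
The term of $D^u$ without differences is handled by \eqref{conv}.

Conversely, \eqref{fa} and \eqref{fb} bound $\mathcal N^2$ by a multiple of
\[
|G|_0^2+\int_{|u|\le1}\iint b\br v^\ga|g'-g|^2\,d\si dvdu.
\]
Where $|v-u|\ge1$ we have $\br v^\ga\sim|v-u|^\ga$. By \eqref{fc} with $\ga=0$, the remaining part is bounded by the integral of $|g'-g|^2|v-v'|^{-3-2s}$ over $|v|\le2$, $|v-v'|\le1$. This is at most $C\int B\mu(u)|g'-g|^2$, by \eqref{fc} restricted to $1\le|y|\le2$. Thus
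\[
|g|_*^2\lesssim\mathcal N^2\lesssim\int\mu(u)D^u(g)\,du\lesssim|g|_*^2.
\]

For $u=0$ and fixed $\theta$, the $L^2$ norm of $G'-G$ in $v$ and the azimuth is at most $C\min(|G|_0,\theta|G|_{H^1_1})$. It is therefore bounded by the $K$-functional of the couple $(L^2,H^1_1)$ at $\theta$. Since $(L^2,H^1_1)_{s,2}=H^s_s$, we get $W^0\lesssim|G|^2_{H^s_s}$. This completes \eqref{n1}.

Integrating $\na g$ along $v_\tau$ gives
\[
D^u(g)\lesssim\int\big(|v-u|^{\ga+2}|\na g|^2+|v-u|^\ga|g|^2\big)dv.
\]
Near $v=u$ we apply Hardy's inequality to the first term and $H^2\subset L^\infty$ to the second. This proves \eqref{n2}.
\end{proof}

\section{Nonlinear estimates}\label{s3}

In this section $f,g,h$ are scalar functions of $v$. The weak form of $Q$ is
\[
\br{Q(f,g),h}_0=\int f(u)T^u(g,h)\,du,\qquad T^u(g,h)=\iint Bg(\bar h'-\bar h)\,d\si dv.
\]
The first lemma is a version, for each fixed $u$, of the sharp anisotropic bounds in \cite{GS2}.

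\begin{Lemma}\label{sector}
Uniformly in $u$, $|T^u(g,h)|\lesssim D^u(g)^{1/2}D^u(h)^{1/2}$.
\end{Lemma}

\begin{proof}
By translation let $u=0$, and work in $L^2(|v|^\ga dv)$. Put $\varrho=c^{-(3+\ga)/2}$, so that $1\le\varrho\le1+C\theta^2$. The azimuthal mean of $h'$ equals $\varrho\,\Sigma_\theta U_\theta h$. Here $U_\theta h=\varrho^{-1}h(c\,\cdot)$ is unitary, and $\Sigma_\theta$ is the mean over circles of angular radius $\theta/2$ on the spheres $|v|={\rm const}$.

Spherical harmonics and the Mellin transform diagonalize all these operators at once. The multiplier of $\Sigma_\theta$ is the Legendre polynomial $p_l(c)\in[-1,1]$, and that of $U_\theta$ is $e^{\ri\tau\log c}$ with $\tau\in\R$. Set
\[
\Lambda(l,\tau)=\int\beta(\theta)\big(1-p_l(c)e^{\ri\tau\log c}\big)d\theta.
\]
The multiplier of $T^0$ has modulus at most $|\Lambda|+C$. That of $D^0$ is
\[
1+\int\beta\,\big[(\varrho-1)^2+2\varrho\big(1-p_l(c)\cos(\tau\log c)\big)\big]d\theta\ge1+\re\Lambda.
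\]
Since $|\log c|\sim\theta^2$, we have $|\operatorname{Im}\Lambda|\lesssim\int\beta\min(1,|\tau|\theta^2)d\theta\lesssim|\tau|^s$. For $|\tau|\ge1$,
\[
\re\Lambda\ge\int_0^{|\tau|^{-1/2}}\beta\,\big(1-|\cos(\tau\log c)|\big)d\theta\gtrsim|\tau|^s.
\]
Thus $|\Lambda|\lesssim1+\re\Lambda$, and the Cauchy-Schwarz inequality finishes the proof.
\end{proof}

\begin{Lemma}\label{upper}
For $k=0$ and for $k\ge k_1$,
\begin{equation}\label{T1}
|Q(f,g)|_{-*,k}\lesssim\min\big\{|f|_{\infty,k+k_1}|g|_{*,k},\ |f|_{k+k_1}|g|_{H^2_{k+k_1}}\big\}.
\end{equation}
There are constants $\omega_k$, with $\omega_k\to0$ as $k\to\infty$, such that for $k\ge k_1$,
\begin{equation}\label{T2}
|\br{Q(f,g),h}_k|\le C_k|f|_{k_1}|g|_{H^2_{k+k_1}}|h|_{*,k}+\omega_k|g|_{\infty,k_1}|f|_{k+\ga/2}|h|_{k+\ga/2}.
\end{equation}
For functions of $(x,v)$ and $k\ge0$,
\begin{equation}\label{T3}
\|Q(f,g)\|_{\wedge,k}+\|Q(f,g)\|_k\lesssim\|f\|_{H^3_{k+2k_1}}\|g\|_{H^3_{k+2k_1}}.
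\end{equation}
\end{Lemma}

\begin{proof}
Let $w=\br v^k$, $G=wg$ and $H=wh$. Define
\begin{align*}
I(f,g)^2&=\int\br u^{k_0+4}|f(u)|^2D^u(g)\,du,\\
I_0(f,g)^2&=\iint\br u^{k_0+4}|f(u)|^2|v-u|^\ga|g|^2\,dvdu.
\end{align*}
Then $I_0\le I$. By \eqref{conv} and \eqref{n2},
\begin{equation}\label{I}
I(f,g)\lesssim\min\big\{|f|_{\infty,k_1}|g|_*,\ |f|_{k_1}|g|_{H^2_{k_0}}\big\},\qquad I_0(f,g)\lesssim|f|_{\infty,k_1}|g|_{\ga/2}.
\end{equation}
Lemma \ref{sector} gives $|\br{Q(f,G),H}_0|\lesssim I(f,G)|H|_*$. This settles the case $k=0$.

For $k\ge k_1$ we expand the weight, as in \cite{AMSY,CHJ}. Write $\si=\cos\theta\frac{v-u}{|v-u|}+\sin\theta\,\mathbf n$, and put $X=c\br v$, $Y=\vs\br u$. Then
\[
\br{v'}^2=X^2+Y^2+2XYz,\qquad z=\frac{|v-u|\,u\cdot\mathbf n}{\br u\br v}.
\]
The quantity $z$ is odd in $\mathbf n$, and $|z|\le1$ because $|v-u||u\cdot\mathbf n|\le|v\times u|$. It follows that
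\[
w'=c^kw+kX^{k-1}Yz+R,\qquad |R|\le C_kX^{k-2}Y^2+2Y^k.
\]
For $Y\le X$ this is Taylor's formula. For $Y\ge X$ it follows from $|R|\le Y^k+C_kXY^{k-1}$ and Young's inequality. Since $z$ is odd, we obtain
\begin{equation}\label{dec}
\br{Q(f,g),h}_k=\int Bf(u)G(c^k\bar H'-\bar H)+\CC,
\end{equation}
where
\[
\CC=\int Bf(u)g\,\big[kX^{k-1}Yz(\bar H'-\bar H)+R\bar H'\big].
\]
The Cauchy-Schwarz inequality and \eqref{cv} give
\begin{equation}\label{C}
|\CC|\le C_kI_0(f,\br v^{-1}G)|H|_*+\CC_1(f),\qquad \CC_1(f)=2\int B\vs^k|(wf)(u)||g||H'|.
\end{equation}

We need two bounds for $\CC_1$:
\begin{equation}\label{C1}
\CC_1(f)\lesssim I_0(wf,g)|H|_*,\qquad \CC_1(f)\le\omega_k|g|_{\infty,k_1}|f|_{k+\ga/2}|h|_{k+\ga/2}.
\end{equation}
The first is proved like \eqref{C}. For the second let $p=(3+\ga)/2$. Then
\[
\CC_1(f)\le2\Big(\int B\vs^{k-p}|g||(wf)(u)|^2\Big)^{1/2}\Big(\int B\vs^{k+p}|g||H'|^2\Big)^{1/2}.
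\]
In the last factor use $|v-u|^\ga=\vs^{-\ga}|v-v'|^\ga$ and the second formula in \eqref{cv}. Together they produce the factor $\vs^{-2p}$. By \eqref{conv}, the claim holds with $\omega_k=C\int b\,\vs^{k-p}d\si$, where $C$ is independent of $k$. This tends to zero since $\vs\le2^{-1/2}$.

The first term on the right of \eqref{dec} differs from $\br{Q(f,G),H}_0$ by at most $C_kI_0(f,G)|H|_*$. So \eqref{T1} and \eqref{T2} follow from \eqref{I}--\eqref{C1}.

Finally, \eqref{T1} with the weight $k+k_1$ and \eqref{n1} give $|Q(f,g)|_{H^{-1}_k}\lesssim|f|_{k+2k_1}|g|_{H^2_{k+2k_1}}$. By the Leibniz rule, $|Q(f,g)|_k\lesssim|f|_{H^1_{k+2k_1}}|g|_{H^3_{k+2k_1}}$. Taking the $L^1_x$ and $L^2_x$ norms yields \eqref{T3}.
\end{proof}

In the next lemma it is essential that $\de_1$ and $\la_0$ do not depend on $k$.

\begin{Lemma}\label{coer}
There are $\de_1,\la_0\in(0,1)$ with the following property. Let $M\ge0$ and $|M-\mu|_{\infty,k_1}\le\de_1$. Then
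\begin{equation}\label{co0}
\re\br{Q(M,g),g}_0+\la|g|_*^2\le C|g|^2_{k_1}.
\end{equation}
For each $k\ge k_1$ there is $\la_k>0$ such that, for every splitting $M=M_1+M_2$,
\begin{multline}\label{cok}
\re\br{Q(M,g),g}_k+\la_0|g|^2_{k+\ga/2}+\la_k|g|^2_{*,k}\\
\le C_k\big(1+|M_1|^2_{\infty,k+k_1}\big)|g|^2_{k_1}+\omega_k|g|_{\infty,k_1}|M_2|_{k+\ga/2}|g|_{k+\ga/2}.
\end{multline}
\end{Lemma}

\begin{proof}
By \eqref{conv} and \eqref{n1}, for small $\de_1$ we have
\[
\int M(u)|v-u|^\ga du\sim\br v^\ga,\qquad \int M(u)D^u(G)\,du\sim|G|_*^2.
\]
Take $f=M$ and $h=g$ in \eqref{dec}. By \eqref{cv}, the real part of the first term equals
\[
-\frac12\int BM(u)c^k|G'-G|^2-\int b\Big(1-\frac{c^k+c^{k-3-\ga}}2\Big)d\si\iint M(u)|v-u|^\ga|G|^2dvdu.
\]
For $k=0$ there is no other term, and \eqref{co0} follows.

For $k\ge k_1$ the angular integral is at least $\int b(1-c)d\si>0$. Since $M\ge0$ and $c^k\ge2^{-k/2}$, the displayed expression is at most $-\la_0|G|^2_{\ga/2}-2\la_k|G|_*^2$. We estimate $\CC$ by \eqref{C} and \eqref{I}, using
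\[
|G|_{\ga/2-1}\le\eta|G|_*+C_{k,\eta}|g|_0,\qquad \CC_1(M)\le\CC_1(M_1)+\CC_1(M_2).
\]
Apply the first bound in \eqref{C1} to $M_1$ and the second to $M_2$. For small $\eta$, Young's inequality gives \eqref{cok}.
\end{proof}

We now fix $k_*\ge k_1+6$ so large that
\begin{equation}\label{kstar}
\omega_k\big(|\mu|_{\infty,k_1}+2\big)\le\la_0/2\qquad\text{for all }k\ge k_*-4.
\end{equation}
For such $k$ we have $k+\ga/2>k_1$. So $|g|_{k_1}$ is bounded by a small multiple of $|g|_{*,k}$ plus a multiple of the $L^2$ norm on a ball. By \eqref{cok} and \eqref{T2}, there is therefore a function $A=C_k\mathbf 1_{|v|\le R_k}$ such that
\begin{equation}\label{diss}
\re\br{(\CL_i-A)g,g}_k\le-\la|g|^2_{*,k},\qquad i=1,2.
\end{equation}

\section{The linearized system and time-decay}\label{s4}

Fix $\xi\in\R^3$ and $k\ge k_*$, and put $\kappa=|\xi|^2/\br\xi^2$. Omitting hats, we consider
\begin{gather}
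\pa_tm+\ri\xi\cdot v\,m=\CL_1m+n,\label{lm}\\
\pa_td+\ri\xi\cdot v\,d-E\cdot v\mu=\CL_2d+n,\qquad E=-2\ri\xi\rho/|\xi|^2.\label{ld}
\end{gather}
Here $|n|_{-*,k}\in L^2(0,T)$. In \eqref{ld} we assume $\xi\ne0$ and $P_2n=0$. Solutions are taken in $L^\infty(0,T;L^2_k)$ with $|\cdot|_{*,k}\in L^2(0,T)$.

\begin{Proposition}\label{lin}
Uniformly in $\xi$ and $T$,
\begin{multline}\label{linm}
\sup_{[0,T]}|m|_k^2+\int_0^T\big(|m^\perp|^2_{*,k}+\kappa|P_1m|_0^2\big)dt\\
\lesssim|m(0)|_k^2+\int_0^T\big(|n|^2_{-*,k}+|P_1n|_0|P_1m|_0\big)dt,
\end{multline}
\begin{equation}\label{lind}
\sup_{[0,T]}\big(|d|_k^2+|E|^2\big)+\int_0^T\big(|d|^2_{*,k}+|E|^2\big)dt\lesssim|d(0)|^2_k+|E(0)|^2+\int_0^T|n|^2_{-*,k}dt.
\end{equation}
\end{Proposition}

\begin{proof}
\noindent{\bf Step 1.} Macroscopic dissipation. We use the moment method, as in \cite{DS,DL}. For \eqref{lm}, put
\[
\Theta=\int\Big(v\otimes v-\frac{|v|^2}3{\rm Id}\Big)m\,dv,\qquad \Xi=\int\frac{|v|^2-5}5\,vm\,dv,
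\]
and $e=\br\xi|m^\perp|_{*,k}+|n|_{-*,k}$. Then $|\xi|(|\Theta|+|\Xi|)\lesssim e$. By Lemma \ref{upper}, $|\CL_1m|_{-*,k}\lesssim|m^\perp|_{*,k}$. Taking moments of \eqref{lm}, we find that each of the quantities
\begin{gather*}
\pa_ta+\ri\xi\cdot\Fb,\qquad \pa_t\Fb+\ri\xi(a+\vartheta),\qquad \pa_t\vartheta+\tfrac23\ri\xi\cdot\Fb,\\
\pa_t\Theta+\ri\big(\xi\otimes\Fb+\Fb\otimes\xi-\tfrac23\xi\cdot\Fb\,{\rm Id}\big),\qquad \pa_t\Xi+\ri\xi\vartheta
\end{gather*}
is $O(e)$. With $(\cdot|\cdot)$ the Hermitian product, it follows that
\begin{align*}
\ddt\re\big[(\Xi|\ri\xi\vartheta)+(\Theta|\ri\xi\otimes\Fb)\big]+|\xi|^2(|\vartheta|^2+|\Fb|^2)&\le Ce(|\xi||P_1m|_0+e),\\
\ddt\re(\Fb|\ri\xi a)+\tfrac12|\xi|^2|a|^2&\le C|\xi|^2(|\vartheta|^2+|\Fb|^2)+Ce^2.
\end{align*}
Add a small multiple of the second line to the first and divide by $\br\xi^2$. This gives a functional $\mathcal I$ with $|\mathcal I|\lesssim|m|_k^2$ and
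\begin{equation}\label{macm}
\ddt\mathcal I+\la\kappa|P_1m|_0^2\lesssim|m^\perp|^2_{*,k}+|n|^2_{-*,k}.
\end{equation}
For \eqref{ld}, we have $\pa_tE=-2\xi(\xi\cdot j)/|\xi|^2$, $|j|\lesssim|d^\perp|_{*,k}$ and
\[
\pa_tj-\big(1+\tfrac12|\xi|^2\big)E=O\big(\br\xi|d^\perp|_{*,k}+|n|_{-*,k}\big).
\]
Since $|\xi||E|=2|\rho|$, we obtain
\begin{equation}\label{macd}
-\ddt\re(j|E)+\la(|E|^2+|\rho|^2)\lesssim|d^\perp|^2_{*,k}+|n|^2_{-*,k}.
\end{equation}

\noindent{\bf Step 2.} Proof of \eqref{linm}. Let $g$ and $h$ solve
\begin{align*}
\pa_tg+\ri\xi\cdot v\,g&=(\CL_1-A)g+n,& g(0)&=m(0),\\
\pa_th+\ri\xi\cdot v\,h+L_1h&=\mu^{-1/2}Ag,& h(0)&=0.
\end{align*}
They are constructed by truncating the skew multiplier $\ri\xi\cdot v$, applying Lions' theorem with \eqref{diss} or \eqref{GSest}, and passing to the limit. The energy inequalities below are understood as integrated from $t=0$. By \eqref{n1} and \eqref{GSest}, $|\sqrt\mu h|_{*,k}\lesssim|h|_{N^s_\ga}$. Solutions of \eqref{lm} are unique by the energy estimate in $L^2_{k-4}$, where the transport term belongs to the dual space. Hence $m=g+\sqrt\mu h$. By \eqref{diss},
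\begin{equation}\label{gest}
\ddt|g|_k^2+\la|g|^2_{*,k}\lesssim|n|^2_{-*,k}.
\end{equation}

Write $h^\perp=h-\Pi_1h$. If $|\xi|>1$, put $\tilde h=h$. Then $\kappa\ge1/2$ and
\[
|\br{\mu^{-1/2}Ag,h}_0|\lesssim|g|_{*,k}\big(|h^\perp|_{N^s_\ga}+|P_1m|_0+|g|_{*,k}\big).
\]
If $|\xi|\le1$, put $\tilde h=h+\mu^{-1/2}P_1g$. Then $\tilde h=h^\perp+\mu^{-1/2}P_1m$. Because $P_1\CL_1=0$,
\[
(\pa_t+\ri\xi\cdot v+L_1)\tilde h=\mu^{-1/2}\big\{(1-P_1)Ag+P_1n+\ri\xi\cdot vP_1g-P_1(\ri\xi\cdot v\,g)\big\}.
\]
The first term on the right is orthogonal to $\Pi_1\tilde h$, and the last two carry a factor $|\xi|$. So in both cases \eqref{GSest} gives
\begin{equation}\label{hest}
\ddt|\tilde h|_0^2+\la|h^\perp|^2_{N^s_\ga}\lesssim|g|^2_{*,k}+\sqrt\kappa\,|g|_{*,k}|P_1m|_0+|P_1n|_0|P_1m|_0.
\end{equation}
Moreover $|m^\perp|_{*,k}\lesssim|g|_{*,k}+|h^\perp|_{N^s_\ga}$ and $|m|_k\lesssim|g|_k+|\tilde h|_0$. Add to \eqref{hest} a small multiple of \eqref{macm}, and then a large multiple of \eqref{gest}. This proves \eqref{linm}.

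\medskip
\noindent{\bf Step 3.} Proof of \eqref{lind}. Split $d=g+\sqrt\mu h$ in the same way, using $\CL_2$ and $L_2$, and adding the source $E\cdot v\sqrt\mu$ to the equation for $h$. Then \eqref{gest} still holds. We have $\ddt|E|^2=-4\re(j|E)$ and $\int v\sqrt\mu h\,dv=j+O(|g|_{*,k})$. So Lemma \ref{L2} gives
\[
\ddt\big(|h|_0^2+\tfrac12|E|^2\big)+\la|h-\Pi_2h|^2_{N^s_\ga}\lesssim|g|_{*,k}\big(|g|_{*,k}+|E|+|\rho|\big).
\]
Combine this with \eqref{macd} and \eqref{gest} as in Step 2.
\end{proof}

Let $\BS_\xi(t)$ be the solution operator of \eqref{lm} with $n=0$, and let $\BS(t)$ be the corresponding operator on functions of $(x,v)$. The next lemma is an analogue, for polynomial weights, of the linear decay estimates in \cite{St}.

\begin{Lemma}\label{semi}
Let $k\ge k_*$, and let $p,i\ge0$ be integers. Then
\begin{equation}\label{S1}
|\BS_\xi(t)g|_k\lesssim(1+\kappa t)^{-p}|g|_{k+4p},\qquad |\BS_0(t)(1-P_1)g|_k\lesssim(1+t)^{-p}|g|_{k+4p}.
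\end{equation}
There is $k'=k'(k,i)$ such that
\begin{equation}\label{S2}
\|\na_x^i\BS(t)g\|_k\lesssim(1+t)^{-\si_i}\big(\|g\|_{\wedge,k'}+\|\na_x^ig\|_{k'}\big).
\end{equation}
If $P_1g=0$, then $\si_i$ can be replaced by $\si_{i+1}$.
\end{Lemma}

\begin{proof}
By \eqref{linm}, $\BS_\xi(t)$ is uniformly bounded on $L^2_k$. The semigroup property, $|\cdot|_k\lesssim|\cdot|_{*,k+2}$ and \eqref{linm} then give
\[
\kappa t\,|\BS_\xi(t)g|_k^2\lesssim\kappa\int_0^t|\BS_\xi(\tau)g|^2_kd\tau\lesssim|g|^2_{k+2}.
\]
If $\xi=0$ and $P_1g=0$, the same holds with $1$ in place of $\kappa$. Iterating over $2p$ equal time intervals proves \eqref{S1}.

For $P_1g=0$ and $|\xi|\le1$, write
\[
\BS_\xi(t)g=\BS_0(t)g-\int_0^t\BS_\xi(t-\tau)\,\ri\xi\cdot v\,\BS_0(\tau)g\,d\tau.
\]
By \eqref{S1} and $1+\kappa t\le(1+\kappa(t-\tau))(1+\tau)$,
\[
|\BS_\xi(t)g|_k\lesssim\big[(1+t)^{-p}+|\xi|(1+\kappa t)^{-p}\big]|g|_{k+8p+9}.
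\]
Both versions of \eqref{S2} follow from Plancherel's theorem with $p$ large, on treating $|\xi|\le1$ and $|\xi|>1$ separately.
\end{proof}

\section{Hypoelliptic dissipation}\label{s5}

Here we study smooth, sufficiently decaying pairs $g$ which solve
\begin{equation}\label{LP}
\pa_tg+v\cdot\na_xg+E\cdot\na_vJg=2Q(M,g)+S.
\end{equation}
The given coefficients are assumed to satisfy
\begin{equation}\label{H}
M=\mu+m\ge0,\qquad \sup_x|m|_{\infty,k_1}\le\de_1,\qquad \|m\|_{H^{15/4}_{k_1}}+\|E\|_{H^3}\le1.
\end{equation}
Let $\pa^\nu$ denote derivatives in $(x,v)$. For an integer $K\ge4$ put
\[
\CD_K(g)=\sum_{|\nu|\le K}\|\pa^\nu g\|_*^2+\|g\|^2_{H^{K+s/4}_{-k_1}},\qquad q_K=k_1\Big(1+\frac{8K}s\Big).
\]
By \eqref{interp}, with $\alpha=4K/(4K+s)<1$,
\begin{equation}\label{gain}
\|g\|^2_{H^K_{k_1}}\lesssim\CD_K(g)^\alpha\|g\|_{q_K}^{2(1-\alpha)}.
\end{equation}

\begin{Lemma}\label{hypo}
There is a quadratic functional $\CH_K(g)\sim\|g\|^2_{H^K}$ such that, under \eqref{H},
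\[
\ddt\CH_K(g)+\la\CD_K(g)\lesssim\|g\|^2_{q_K}+\CR_0,
\]
where
\[
\CR_0=\sum_{|\nu|\le K}\|\pa^\nu S\|^2_{-*,0}+\big(\|m\|^2_{H^K_{k_1}}+\|E\|^2_{H^K}\big)\|g\|^2_{H^{15/4}_{k_1}}.
\]
\end{Lemma}

\begin{proof}
\noindent{\bf Step 1.} For $|\nu|\le K$, the function $g_\nu=\pa^\nu g$ solves \eqref{LP} with a source $S_\nu$. We claim that
\begin{equation}\label{Snu}
\|S_\nu\|^2_{-*,0}\lesssim\CR:=\CR_0+\|g\|^2_{H^K_{k_1}}+\|g\|_{H^K_{k_1}}\CD_K(g)^{1/2}.
\end{equation}
The commutator with $v\cdot\na_x$ is bounded by $C\|g\|_{H^K_{k_1}}$. So are the terms $Q(\pa^{\nu_1}\mu,\pa^{\nu-\nu_1}g)$ with $\nu_1\ne0$, by \eqref{T1} and \eqref{n1}.

For the remaining terms let $p=|\nu_1|\ge1$. In $\pa^{\nu_1}E\cdot\na_v\pa^{\nu-\nu_1}g$ we use H\"older's inequality in $x$, with exponents $(\infty,2)$ if $p=1$, $(3,6)$ if $p=2$, and $(2,\infty)$ if $p\ge3$. With Sobolev's inequality and \eqref{interp}, its $L^2_2$ norm is at most
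\[
C\big(\|E\|_{H^3}\|g\|_{H^K_2}+\|E\|_{H^K}\|g\|_{H^3_2}\big).
\]
It remains to treat $Q(\pa^{\nu_1}m,\pa^{\nu-\nu_1}g)$. If $p=1$, the first bound in \eqref{T1} leads to
\[
\big\||\pa^{\nu_1}m|_{\infty,k_1}\big\|_{L^6_x}\big\||\pa^{\nu-\nu_1}g|_*\big\|_{L^3_x}\lesssim\|m\|_{H^{15/4}_{k_1}}\|g\|^{1/2}_{H^K_{k_1}}\CD_K(g)^{1/4}.
\]
If $p\ge2$, use the second bound in \eqref{T1} and the product rule $H^{a-p}_x\cdot H_x^{7/4-a+p}\subset L^2_x$, where $a=\max(p,15/4)\le K$. This gives
\[
\|m\|_{H^a_{k_1}}\|g\|_{H^{K+15/4-a}_{k_1}}\lesssim\|m\|_{H^{15/4}_{k_1}}\|g\|_{H^K_{k_1}}+\|m\|_{H^K_{k_1}}\|g\|_{H^{15/4}_{k_1}}.
\]
Thus \eqref{Snu} holds. The transport operator in \eqref{LP} is skew in $L^2$, so \eqref{co0} yields
\begin{equation}\label{en}
\ddt\|g_\nu\|_0^2+\la\|g_\nu\|_*^2\lesssim\CR.
\end{equation}

\noindent{\bf Step 2.} Put $y_\nu=\br v^{-k_1}g_\nu$ and $Y_\nu=(\pa_t+v\cdot\na_x)y_\nu$. Since $|\br v^{-k_1}h|_*\lesssim|h|_{H^1}$, estimates \eqref{n1}, \eqref{T1} and \eqref{Snu} give
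\[
\|y_\nu\|^2_{L^2_xH^s_v}+\|Y_\nu\|^2_{L^2_xH^{-1}_v}\lesssim\|g_\nu\|_*^2+\CR.
\]
Let a tilde denote the unitary Fourier transform in $(x,v)$, with dual variables $(\xi,\zeta)$. Then $(\pa_t-\xi\cdot\na_\zeta)\tilde y_\nu=\tilde Y_\nu$. Choose a real $\chi\in C_c^\infty(\R^3)$ equal to $1$ on the unit ball, and set
\[
\Psi(\xi,\zeta)=\br\xi^{s/2-2}(\xi\cdot\zeta)\,\chi\big(\zeta/\br\xi^{1/4}\big).
\]
Then $\br\zeta|\Psi|\lesssim\br\xi^{(s-1)/2}\le1$. For $|\zeta|<\br\xi^{1/4}$ we have $\xi\cdot\na_\zeta\Psi\ge\br\xi^{s/2}-1$. Elsewhere $|\xi\cdot\na_\zeta\Psi|\lesssim\br\xi^{s/2}\le|\zeta|^{2s}$. Hence $\xi\cdot\na_\zeta\Psi\ge\br\xi^{s/2}-C\br\zeta^{2s}$ everywhere. Integration by parts in $\zeta$ now gives
\begin{equation}\label{mult}
\ddt\iint\Psi|\tilde y_\nu|^2d\xi d\zeta+\|y_\nu\|^2_{H^{s/4}_xL^2_v}\lesssim\|g_\nu\|_*^2+\CR.
\end{equation}

For a small fixed $\eta>0$ define
\[
\CH_K(g)=\sum_{|\nu|\le K}\Big(\|g_\nu\|_0^2+\eta\iint\Psi|\tilde y_\nu|^2d\xi d\zeta\Big).
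\]
The sum of the norms $\|y_\nu\|_{H^{s/4}}$ is equivalent to $\|g\|_{H^{K+s/4}_{-k_1}}$. So \eqref{en} and \eqref{mult} give $\ddt\CH_K+\la\CD_K\lesssim\CR$. The lemma follows from \eqref{gain} and Young's inequality.
\end{proof}

We mostly need the case in which $E$ is the field of $f=[m,d]$, the source is $S=[2Q(m,\mu),E\cdot v\mu]$, and $\|g\|_{H^{15/4}_{k_1}}\le1$. Then $\CR_0\lesssim\|f\|^2_{H^K_{k_1}}+\|E\|^2$ by \eqref{T1}. Using \eqref{gain} for $f$, we get
\begin{equation}\label{top}
\ddt\CH_K(g)+\la\CD_K(g)\le\frac\la2\CD_K(f)+C\big(\|g\|^2_{q_K}+\|f\|^2_{q_K}+\|E\|^2\big).
\end{equation}

\section{The a priori estimates}\label{s6}

With $k'$ from Lemma \ref{semi}, fix
\[
k_2=k'(k_*,0)+2k_1,\qquad \ell_0=\max\{q_{12},\ 16(k_*+k_1+16),\ 4k_2\}.
\]
In this section $f\in C([0,T];\mathscr S)$ solves \eqref{feq}--\eqref{field}, $F_\pm\ge0$, and
\begin{equation}\label{apriori}
\|f\|_{H^4}+\|f\|_{\ell_0}+\|E\|\le\de_0\quad\text{on }[0,T].
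\end{equation}
The small constant $\de_0$ depends only on $B$, and no constant depends on $T$. By Sobolev's inequality and \eqref{interp},
\begin{equation}\label{sob}
\sup_x\big(|f|_{\infty,k}+|f|_{H^2_k}\big)\lesssim\|f\|_{H^{15/4}_k}\lesssim\|f\|_{H^4}+\|f\|_{16k}.
\end{equation}
These quantities are $O(\de_0)$ for $k\le k_*+k_1+16$. Also $\|E\|_{H^4}\lesssim\de_0$. In particular \eqref{H} holds.

\begin{Lemma}\label{charge}
Let $Y_k=\|d\|_k^2+\|E\|^2$. For $k\ge k_*$ and $0\le t_0\le t\le T$,
\begin{equation}\label{Y}
Y_k(t)+\int_{t_0}^t\big(\|d\|^2_{*,k}+\|E\|^2\big)d\tau\lesssim\Big(1+\sup_{[0,T]}\|m\|^2_{H^{15/4}_{k+k_1}}\Big)Y_k(t_0).
\end{equation}
For every integer $p\ge1$,
\begin{equation}\label{Ydec}
Y_{k_*}(t)\le C(1+t)^{-p}\,Y_{k_*+2p}(0),
\end{equation}
where $C$ depends on $p$ and on a bound for $m$ in $H^{15/4}_{k_*+2p+k_1}$. If $\ga\ge0$, then $Y_{k_*}(t)\lesssim e^{-\la t}Y_{k_*}(0)$.
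\end{Lemma}

\begin{proof}
By \eqref{T1} and \eqref{sob}, $\|n_2\|_{-*,k_*}\lesssim\de_0(\|d\|_{*,k_*}+\|E\|)$. Integrating \eqref{lind} in $\xi$ and absorbing this term proves \eqref{Y} for $k=k_*$.

For larger $k$, write \eqref{deq} as $(\pa_t+v\cdot\na_x)d=2Q(M,d)-E\cdot\na_vM$. Estimate \eqref{cok} with $M_2=0$ gives
\[
\ddt\|d\|_k^2+\la\|d\|^2_{*,k}\lesssim\big(1+\|m\|^2_{H^{15/4}_{k+k_1}}\big)\big(\|d\|^2_{k_1}+\|E\|^2\big).
\]
The time integral of the last factor is controlled by the case $k=k_*$. This proves \eqref{Y}.

Using \eqref{Y} first with the weight $k$ and then with $k+2$, we get
\[
(t-t_0)Y_k(t)\le C\int_{t_0}^tY_k\,d\tau\le CY_{k+2}(t_0).
\]
Iteration over $p$ equal subintervals gives \eqref{Ydec}. If $\ga\ge0$, then $\|d\|_k\lesssim\|d\|_{*,k}$ and no weight is lost. So $Y_{k_*}$ is halved on every interval of a fixed length.
\end{proof}

Taking $p=8$ and using $\|E\|^2_{L^\infty}\lesssim\|E\|\|E\|_{H^4}$, we obtain
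\begin{equation}\label{Eint}
\|E(t)\|\lesssim\eps_0(1+t)^{-4},\qquad \|E(t)\|_{L^\infty}\lesssim(1+t)^{-2}.
\end{equation}

\begin{Lemma}\label{moments}
For every $\ell\ge\ell_0$, $\|f(t)\|_\ell\le C_\ell(\eps_0+\|f_0\|_\ell)$.
\end{Lemma}

\begin{proof}
Let $\bar m=\mathbf 1_{|D_x|\le1}P_1m$ and $r=[r_1,r_2]=[m-\bar m,d]$. By Bernstein's inequality, every norm $\|\bar m\|_{H^K_K}$ is bounded by $C\|m\|_{k_*}\lesssim\de_0$.

\medskip
\noindent{\bf Step 1.} We first use the weight $k_*$. Put $\mathcal W=\|r_1\|^2_{*,k_*}+\|\na_x\bar m\|_0^2$, and split
\[
Q(m,m)=Q(m,r_1)+Q(r_1,\bar m)+Q(\bar m,\bar m).
\]
Apply \eqref{T1} to the first term and \eqref{T2} to the second. For the third, every weight $k\ge k_*$ satisfies
\[
\|Q(\bar m,\bar m)\|_{-*,k}\lesssim\|\bar m\|_{L^3_xL^2_v}\|\bar m\|_{L^6_xL^2_v}\lesssim\de_0\|\na_x\bar m\|_0.
\]
Together with \eqref{sob}, this gives
\[
\|n_1\|^2_{-*,k_*}\lesssim\de_0^2(\mathcal W+\|E\|^2),\qquad \|P_1n_1\|_0\lesssim\de_0\|E\|.
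\]
After integration in $\xi$, the dissipation in \eqref{linm} controls $\mathcal W$. For small $\de_0$, estimates \eqref{linm}, \eqref{Y} and \eqref{Eint} therefore imply
\begin{equation}\label{low}
\sup_{[0,T]}\|f\|^2_{k_*}+\int_0^T\big(\|r\|^2_{*,k_*}+\|\na_x\bar m\|_0^2+\|E\|^2\big)dt\lesssim\eps_0^2.
\end{equation}

\noindent{\bf Step 2.} Since $\CL_1\bar m=0$, the pair $r$ solves
\[
\pa_tr+v\cdot\na_xr+E\cdot\na_vJr=2Q(M,r)+[2Q(r_1,\mu+\bar m),0]+S,
\]
where
\[
S=\big[2Q(\bar m,\bar m)-(\pa_t+v\cdot\na_x)\bar m,\ -E\cdot\na_v(\mu+\bar m)\big].
\]
We have $\pa_t\bar m=\mathbf 1_{|D_x|\le1}P_1(n_1-v\cdot\na_xm)$, and so
\[
\|S\|_{-*,\ell}\lesssim\|r\|_{*,k_*}+\|\na_x\bar m\|_0+\|E\|.
\]
Take the inner product with $r$ in $L^2_\ell$. Use \eqref{cok} with $M_1=\mu+\bar m$ and $M_2=r_1$, and use \eqref{T2} for $Q(r_1,\mu+\bar m)$. The terms containing $\omega_\ell$ are absorbed by \eqref{kstar}. This needs only $|r|_{\infty,k_1}+|\bar m|_{\infty,k_1}\le2$, a condition independent of $\ell$. Thus
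\[
\ddt\|r\|_\ell^2\le C_\ell\|E\|_{L^\infty}\|r\|^2_\ell+C_\ell\big(\|r\|^2_{*,k_*}+\|\na_x\bar m\|_0^2+\|E\|^2\big).
\]
Gronwall's inequality, \eqref{Eint} and \eqref{low} finish the proof.
\end{proof}

\begin{Lemma}\label{reg}
One has $\|f(t)\|_{H^4}\lesssim\eps_0$. For every integer $K\ge4$,
\[
\|f(t)\|_{H^K}\lesssim(1+t^{-2K/s})(\eps_0+\|f_0\|_{q_K}).
\]
\end{Lemma}

\begin{proof}
We may assume $\eps_0>0$. Put $z=\CH_K(f)/(\eps_0+\|f_0\|_{q_K})^2$. By \eqref{top} with $g=f$, \eqref{gain}, \eqref{Eint} and Lemma \ref{moments},
\[
z'+\la z^{1+s/(4K)}\le C.
\]
Hence $z(t)\lesssim1+\min\{z(0),t^{-4K/s}\}$. Since $q_4\le\ell_0$, both claims follow.
\end{proof}

\section{Proof of global existence}\label{s7}

\begin{Lemma}\label{local}
There are $\eps_1,C_1>0$ with the following property. If $f_0\in\mathscr S$, $F_{\pm,0}\ge0$ and $\eps_0\le\eps_1$, then there is a solution $f\in C([0,1];\mathscr S)$ with $F_\pm\ge0$ and $\|f\|_{H^4}+\|f\|_{\ell_0}+\|E\|\le C_1\eps_0$.
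\end{Lemma}

\begin{proof}
Start with $f^0=0$ and $E^0=0$. Suppose that $f^n\in C([0,1];\mathscr S)$ satisfies \eqref{apriori} and $F^n_\pm\ge0$. Let $f^{n+1}$ solve \eqref{LP} with coefficients $M^n,E^n$, source $[2Q(m^n,\mu),E^n\cdot v\mu]$ and datum $f_0$. Equivalently,
\begin{equation}\label{iter}
(\pa_t+v\cdot\na_x\pm E^n\cdot\na_v)F^{n+1}_\pm=2Q(M^n,F_\pm^{n+1}).
\end{equation}
The continuity equation holds, so the field $E^{n+1}$ of $f^{n+1}$ obeys both formulas in \eqref{field}.

\medskip
\noindent{\bf Step 1.} The iterate exists and is nonnegative. Add $\eta(\Delta_{x,v}-\br v^p)g$ to the right side of \eqref{LP}. For large $p$ all other terms are of lower order, by \eqref{T1}, \eqref{n1} and \eqref{interp}, so this parabolic problem is solvable. For $k\ge k_1$ its $H^K_k$ norms, and the time integrals of $\|\pa^\nu g\|^2_{*,k}$ for $|\nu|\le K$, are bounded uniformly in $\eta$. This follows by induction on $K$ from \eqref{cok} with $M_2=0$. Indeed, by \eqref{T1} the collision commutators involve only $\|\pa^\nu g\|_{*,k}$ with $|\nu|<K$, and the transport commutators are bounded by $C\|g\|_{H^K_k}$. Letting $\eta\to0$ gives $f^{n+1}\in C([0,1];\mathscr S)$.

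Let $F=F^{n+1}_\pm$ and $G=\max(-F,0)$. Since $\mu\lesssim|f^{n+1}|$ where $F<0$, we have $G\in H^1_k$ for all $k$. Since $(F+G)G=0$,
\[
\br{Q(M^n,F+G),G}_{k_1}=\int BM^n(u)(F+G)\br{v'}^{2k_1}G'\ge0.
\]
Testing \eqref{iter} with $-\br v^{2k_1}G$ and using \eqref{cok} gives $\ddt\|G\|_{k_1}^2\le C\|G\|^2_{k_1}$. Hence $G=0$.

\medskip
\noindent{\bf Step 2.} Uniform bounds. For $K\ge4$ and $k\ge\max(q_K,\ell_0)$, set
\[
y_n=\CH_K(f^n)+\|f^n\|_k^2+\|E^n\|^2,\qquad z_n=\la\CD_K(f^n)+3\la_0\|f^n\|^2_{k+\ga/2},
\]
with $\la$ from \eqref{top}. We use \eqref{top} for the first term of $y_{n+1}$ and \eqref{field} for the third. For the second we use \eqref{cok} with $M_1=\mu$ and $M_2=m^n$, together with \eqref{T2} and \eqref{kstar}. As long as $f^{n+1}$ satisfies \eqref{apriori}, this gives
\begin{equation}\label{rec}
y_{n+1}'+z_{n+1}\le C(y_{n+1}+y_n)+\tfrac12z_n.
\end{equation}
Put $A_n(t)=\int_0^te^{-3C\tau}(z_n+2Cy_n)d\tau$. Then
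\[
e^{-3Ct}y_{n+1}(t)+A_{n+1}(t)\le y_{n+1}(0)+\tfrac12A_n(t).
\]
By induction, $A_{n+1}\le2y_1(0)$ and $y_{n+1}\le2e^{3C}y_1(0)$.

First take $K=4$ and $k=\ell_0$. For small $\eps_1$, a continuity argument shows that $f^{n+1}$ satisfies \eqref{apriori} on all of $[0,1]$, even with $C_1\eps_0$ in place of $\de_0$. The other choices of $K$ and $k$ then bound the iterates in $\mathscr S$.

\medskip
\noindent{\bf Step 3.} Convergence. The difference $g^{n+1}=f^{n+1}-f^n$ solves \eqref{LP} with coefficients $M^n,E^n$ and source
\[
2Q\big(m^n-m^{n-1},[M^n,d^n]\big)-(E^n-E^{n-1})\cdot\na_vJ[M^n,d^n].
\]
Use \eqref{cok} with $M_2=0$, and then \eqref{T2}, \eqref{kstar} and \eqref{sob}. We find that \eqref{rec} holds for
\[
y_n=\|g^n\|^2_{k_*}+\|E^n-E^{n-1}\|^2,\qquad z_n=3\la_0\|g^n\|^2_{k_*+\ga/2}.
\]
Now $y_{n+1}(0)=0$ for $n\ge1$, so the differences decay geometrically. By interpolation the iterates converge in $C([0,1];\mathscr S)$ to a solution.
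\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, {\rm(i)} and {\rm(ii)}]
First let $f_0\in\mathscr S$. By Section \ref{s6}, \eqref{apriori} implies the same bound with $C_2\eps_0$ in place of $\de_0$. Choose $\eps_*$ so that $2C_2\eps_*\le\eps_1$ and $2C_1C_2\eps_*\le\de_0$. For $\eps_0\le2\eps_*$, Lemma \ref{local} can then be applied on successive unit intervals. This gives a global solution satisfying all the estimates of Section \ref{s6}.

The computation in Step 3 above also applies to the difference of two solutions. It gives
\begin{equation}\label{stab}
\|(f-\tilde f)(t)\|_{k_*}+\|(E-\tilde E)(t)\|\le Ce^{Ct}\big(\|f_0-\tilde f_0\|_{k_*}+\|E_0-\tilde E_0\|\big).
\end{equation}
For this it suffices that $f$ satisfy \eqref{apriori} with $M\ge0$, that $\tilde f$ be bounded in $H^4\cap L^2_{\ell_0}$, and that $\sup_x|\tilde f|_{\infty,k_1}\le2$. The computation is legitimate at this regularity, because every term of the equation lies in $L^2_{k_*}$ by \eqref{T3}.

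General data can be approximated by $C_c^\infty$ data without losing $F_{\pm,0}\ge0$. Multiply $f_0$ by a cutoff in $x$, then by a cutoff in $v$, then by $1-\eta$, and finally mollify. The last operation preserves nonnegativity because it converges uniformly and the supports are compact. The fields converge in $L^2$, since dilated cutoffs converge strongly to the identity in $\dot H^{-1}(\R^3)$, and $L^2$ convergence of $\rho_0$ on a fixed compact set implies $\dot H^{-1}$ convergence. By \eqref{stab} the smooth solutions converge. The limit is a nonnegative solution, and it inherits \eqref{c1}, Lemma \ref{reg} and the decay estimates of Lemma \ref{charge}.

Any solution $\tilde f$ in the stated class is continuous with values in $H^{15/4}_{k_1}$, by the equation and \eqref{interp}. So the condition $\sup_x|\tilde f|_{\infty,k_1}\le2$ persists for a short time after any time at which $\tilde f=f$. Uniqueness follows from \eqref{stab}. This proves (i).

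By \eqref{c1}, Lemma \ref{reg} and \eqref{interp}, any prescribed norm $\|f(t)\|_{H^K_K}$ is bounded for $t\ge1$ if $\ell_N$ is large enough. By \eqref{sob}, the estimate \eqref{Ydec} then holds for any prescribed $p$. Interpolation between these bounds gives (ii).
\end{proof}

\section{Proof of the decay rates}\label{s8}

Only finitely many norms occur below. Taking $\ell_N$ large, we may assume by (ii) that for $t\ge1$ all the norms of $f$ that occur are bounded, and that those of $d$ and $E$ decay at any required algebraic rate. The term $E\cdot\na_vd$ and its derivatives then decay at any required rate, both in $L^2_k$ and in $\|\cdot\|_{\wedge,k}$.

\begin{proof}[Proof of Theorem \ref{main}, {\rm(iii)}]
By \eqref{S1} with $p=0$,
\begin{equation}\label{Finf}
\|m(t)\|_{\wedge,k}\lesssim\|m_0\|_{\wedge,k}+\int_0^t\|n_1\|_{\wedge,k}\,d\tau.
\end{equation}
The right side is finite at $t=1$, by \eqref{T3}, \eqref{c1} and \eqref{sob}. Put $n=2Q(m,m)$, so that $P_1n=0$, and write
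\begin{equation}\label{duh}
m(t)=\BS(t-1)m(1)-\int_1^t\BS(t-\tau)(E\cdot\na_vd)\,d\tau+\int_1^t\BS(t-\tau)n\,d\tau.
\end{equation}
By \eqref{S2}, the $i$-th spatial derivatives of the first two terms are $O(t^{-\si_i})$ in $L^2_k$.

\medskip
\noindent{\bf Step 1.} The basic rate. By \eqref{T3}, \eqref{interp}, Lemma \ref{reg} and the choice of $\ell_0$, we have for $t\ge1$ and $k'=k'(k_*,0)$
\[
\|n\|_{\wedge,k'}+\|n\|_{k'}\lesssim\|m\|^2_{H^3_{k_2}}\lesssim\|m\|_0\|m\|_{H^{12}}^{1/2}\|m\|^{1/2}_{4k_2}\lesssim\eps_0\|m\|_{k_*}.
\]
These constants depend only on $B$. Let $X(t)=\sup_{1\le\tau\le t}\tau^{3/4}\|m(\tau)\|_{k_*}$. Since
\[
\int_1^t(1+t-\tau)^{-5/4}\tau^{-3/4}d\tau\lesssim t^{-3/4},
\]
Lemma \ref{semi} and \eqref{duh} give $X(t)\le C(f_0)+C\eps_0X(t)$. After a last reduction of $\eps_*$, depending only on $B$, the function $X$ is bounded. From now on constants may depend on the data.

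\medskip
\noindent{\bf Step 2.} Spatial derivatives. We show by induction on $i$ that, for any prescribed $k$,
\begin{equation}\label{Ai}
\|\na_x^im(t)\|_k\lesssim t^{-\si_i}.
\end{equation}
Note first that \eqref{Ai} for $k=k_*$ implies, by interpolation with the bounded higher norms,
\begin{equation}\label{loss}
\|\na_x^im(t)\|_{H^K_K}\lesssim t^{-\si_i+1/8}\quad\text{for any prescribed }K.
\end{equation}
By Step 1 this holds for $i=0$. So, by \eqref{T3}, $n$ and its derivatives are $O(t^{-5/4})$ in both norms on the right of \eqref{S2}. Then \eqref{duh} gives \eqref{Ai} for $i=0$.

Let $i\ge1$, and assume \eqref{Ai} for the lower orders. Expand $\na_x^in$ by the Leibniz rule, and estimate the factor $\na_x^im$ by \eqref{loss} for the order $i-1$. This gives
\[
\|\na_x^in\|_{\wedge,k'}+\|\na_x^in\|_{k'}\lesssim t^{-\si_0-\si_{i-1}+1/4}=t^{-\si_i}.
\]
In the last integral of \eqref{duh}, put the derivatives on $\BS$ when $\tau\le t/2$, and on $n$ when $\tau\ge t/2$. For $t\ge2$, its contribution is bounded by a multiple of
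\[
t^{-\si_{i+1}}\int_1^\infty\tau^{-5/4}d\tau+t^{-\si_i}\int_{t/2}^t(1+t-\tau)^{-5/4}d\tau\lesssim t^{-\si_i}.
\]
This proves \eqref{Ai}. Now that \eqref{loss} is known for all the orders needed, \eqref{T3} also gives
\begin{equation}\label{ndec}
\|\na_x^in_1\|_{H^K_K}\lesssim t^{-\si_{i+1}}.
\end{equation}

\noindent{\bf Step 3.} The microscopic part. By \eqref{meq},
\begin{equation}\label{perp}
\pa_tm^\perp-\CL_1m^\perp=(1-P_1)(n_1-v\cdot\na_xm).
\end{equation}
Duhamel's formula for $\BS_0$, with \eqref{S1}, \eqref{Ai} and \eqref{ndec}, gives
\begin{equation}\label{perpdec}
\|\na_x^im^\perp\|_k\lesssim t^{-\si_{i+1}}.
\end{equation}

To include velocity derivatives, let $g=\na_x^im^\perp$. Then
\[
(\pa_t+v\cdot\na_x)g=2Q(\mu,g)+2Q(g,\mu)+S',
\]
where
\[
S'=\na_x^i\big\{(1-P_1)n_1+P_1(v\cdot\na_xm)-v\cdot\na_xP_1m\big\}.
\]
By \eqref{Ai} and \eqref{ndec}, $\|S'\|_{H^K_2}\lesssim t^{-\si_{i+1}}$. Apply Lemma \ref{hypo} with $M=\mu$ and $E=0$. The source $2Q(g,\mu)$ contributes $C\|g\|^2_{H^K_{k_1}}$, which is absorbed by \eqref{gain}. With \eqref{perpdec}, this gives
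\[
\ddt\CH_K(g)+\la\CH_K(g)\lesssim\|g\|^2_{q_K}+t^{-2\si_{i+1}}\lesssim t^{-2\si_{i+1}}.
\]
Thus $\|g\|_{H^K}\lesssim t^{-\si_{i+1}}$. Interpolation with \eqref{perpdec} gives the same rate in $H^N_N$. Together with \eqref{Ai} and \eqref{c2}, this proves \eqref{c3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, {\rm(iv)}]
We have seen that $\|n_1\|_{\wedge,k}\lesssim(1+t)^{-5/4}$. So \eqref{Finf}, \eqref{perp} and \eqref{S1} give
\begin{equation}\label{point}
|\hat m(t,\xi)|_k\lesssim1,\qquad |\hat m^\perp(t,\xi)|_k\lesssim|\xi|+(1+t)^{-5/4}.
\end{equation}
Let $U(t,\xi)=\int(1,v,|v|^2)\hat m\,dv$. The function $U(0,\cdot)$ is continuous, by the $Z_1$ assumption. By \eqref{meq},
\[
\pa_tU=\big(0,\widehat{\rho E},2\widehat{j\cdot E}\big)+O(|\xi|).
\]
From \eqref{field} we have $\int\rho E\,dx=0$ and $2\int j\cdot E\,dx=-\frac12\ddt\|E\|^2$. Hence, for each $t_0$,
\begin{equation}\label{limit}
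\lim_{\xi\to0}U(t_0,\xi)=\mathbf U-\big(0,0,\tfrac12\|E(t_0)\|^2\big).
\end{equation}

Put $y(t,\xi)=|\mu^{-1/2}P_1\hat m|_0$, which is comparable to $|U|$. The operator $\Pi_1(\ri\xi\cdot v)\Pi_1$ is skew, so
\[
|\pa_ty|\lesssim|\xi||\hat m^\perp|_{k_*}+\|E\|\|d\|_{k_*}.
\]
By \eqref{point} and \eqref{c2}, for $t\ge t_0\ge1$,
\[
y(t,\xi)\ge y(t_0,\xi)-C\big(|\xi|^2t+|\xi|+t_0^{-1}\big),
\]
with $C$ independent of $t_0$. Choose $t_0$ large and then $\eta>0$ small. By \eqref{limit}, $y(t,\xi)\ge\la|\mathbf U|$ for $|\xi|\le\eta t^{-1/2}$ and all large $t$. Plancherel's theorem now gives
\[
\|\na_x^i\FP f(t)\|_0^2\gtrsim|\mathbf U|^2\int_{|\xi|\le\eta t^{-1/2}}|\xi|^{2i}d\xi\gtrsim t^{-\frac32-i}.\qedhere
\]
\end{proof}

\end{document}
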